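\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\Act{\mathcal L}
\def\e{\varepsilon}
\def\w{\widetilde}
\def\carre{\hfill $\Box$}
\newcommand{\stat}[2]{\par\medskip\noindent{\sc #1.} {\sl #2}\par\medskip}
\newcommand{\pf}{\noindent{\sl Proof. }}

\begin{document}
\title{Smooth rigidity of hyperbolic Aubry-Mather sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an invariant circle of an area preserving twist map breaks, it leaves a Cantor set which is often hyperbolic. We classify these hyperbolic Aubry-Mather sets up to $C^r$ conjugacy for $1\le r<3$. The classification depends on finitely many real numbers and involves no arithmetic condition.

Two such sets with one orbit of gaps and the same rotation number are $C^1$ conjugate if and only if they have the same Lyapunov exponent. They are $C^r$ conjugate for some $r>1$ if and only if a second number also agrees. The conjugacy is then $C^r$ for every $r<3$, and it need not be $C^3$. When the sets contain all the minimizing orbits with their rotation number, we recover both numbers from Mather's $\beta$-function, which therefore determines the smooth conjugacy class.
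\end{abstract}

\section{Introduction.}

The smooth invariant circles of a twist map are rigid. By the theorem of Herman and Yoccoz \cite{He,Yo}, if two of them have the same Diophantine rotation number, then their dynamics are smoothly conjugate. For Liouville rotation numbers this fails. A second form of rigidity is known at the other end of conservative dynamics: two conjugate area preserving Anosov diffeomorphisms of the two-torus are smoothly conjugate as soon as their periodic orbits have the same multipliers \cite{LMM,Ll}. Here arithmetic plays no role, but infinitely many numbers must agree.

Hyperbolic Aubry-Mather sets lie between these two situations. They are semi-conjugate to rotations and contain no periodic orbit, yet they have a positive Lyapunov exponent. They are also common. The standard map with a large parameter has one for each irrational rotation number \cite{Go}, and a generic twist map has one for each irrational number in an open and dense set \cite{LC}. They have Hausdorff dimension zero \cite{Mac,Fat}. For large nonlinearity, Veerman and Tangerman \cite{VT} found that the asymptotic configuration of the nearby minimizing orbits is universal, with the Lyapunov exponent as its only parameter. Fayad \cite{Fay} proved that over a hyperbolic set with one orbit of gaps, every $C^1$ function is continuously cohomologous to a constant.

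\medskip
When are two hyperbolic Aubry-Mather sets smoothly conjugate? And can the answer be read from the actions of the periodic orbits?

The second question is an instance of the marked length spectrum problem, which for billiards goes back to Guillemin and Melrose \cite{GM}. The minimal actions of periodic orbits are recorded by Mather's $\beta$-function. Huang, Kaloshin and Sorrentino \cite{HKS} showed that, for a generic convex billiard, this function determines the Lyapunov exponents of the {\sl periodic} Aubry-Mather orbits. The recent rigidity theorems of \cite{FKT,Hel} concern its values on KAM circles. We know of no earlier result that recovers from $\beta$ the smooth structure of an invariant Cantor set.

We answer the first question for all hyperbolic Aubry-Mather sets, in every regularity $1\le r<3$ (Theorem \ref{several}). The answer is simplest when the gaps form a single orbit (Theorem \ref{one}). The Lyapunov exponent $\chi$ is then a complete invariant of $C^1$ conjugacy. Above $C^1$ there is a second invariant $\tau$, and no further one appears before $C^3$. Both thresholds are exact (Proposition \ref{sharp}). For the second question, we express $\chi$ and $\tau$ in terms of $\beta$, when the set has one orbit of gaps and contains all the minimizing orbits with its rotation number (Theorem \ref{beta}). Two such sets with the same $\beta$-function are thus $C^r$ conjugate for every $r<3$ (Corollary \ref{cor}).

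\medskip
\noindent{\sc Remark 1.} Consider a hyperbolic Aubry-Mather set with one orbit of gaps, such as those of the standard map with a large parameter \cite{Go,VT}. By Theorem \ref{one} it is $C^1$ conjugate to one of the explicit Cantor sets of the sawtooth map \cite{Pe,Au}, recalled in \S\ref{examples}. This holds for Liouville rotation numbers as well. The conjugacy is better than $C^1$ exactly when $\tau=0$. In the setting of Theorem \ref{beta}, $\tau$ is the derivative of the Lyapunov exponent with respect to the rotation number, taken along a suitable sequence.

\medskip
\noindent{\sc Remark 2.} The proofs rest on the fact that a H\"older function on a hyperbolic Aubry-Mather set is the sum of its jumps across the gaps. We apply this to the Taylor coefficients of the conjugacy. Without hyperbolicity, the Cantor set can have positive length even for a $C^\infty$ map \cite{Wa}, and our arguments say nothing about such sets.

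\section{The setting.}

\subsection{}\label{twist}
Let $\T=\R/\Z$. Let $h$ be a $C^\infty$ function on $\R^2$ with $h(x+1,x'+1)=h(x,x')$ and $\partial_1\partial_2h\le-\eta<0$. The {\sl twist map} generated by $h$ is the area preserving diffeomorphism $f(x,y)=(x',y')$ given by
$$y=-\partial_1h(x,x'),\qquad y'=\partial_2h(x,x').$$
We use the same letters for maps and sets in the annulus $\T\times\R$ and for their lifts to the plane. We write $z<z'$ when the first coordinates satisfy this inequality.

An {\sl Aubry-Mather set} is a compact minimal invariant set $\A$ which projects injectively onto a Cantor subset of $\T$, and on which $f$ preserves the order. It lies on a Lipschitz graph, has an irrational rotation number $\omega$, and carries a unique invariant probability measure $\mu$ (cf. \cite[Chapters 11 and 13]{KH}).

A {\sl gap} is a pair $a<b$ of points of $\A$ with no point of $\A$ between them, and a {\sl hole} is an orbit of gaps. There is a continuous nondecreasing map $\theta:\A\to\R$ such that
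$$\theta\circ f=\theta+\omega,\qquad \theta(x+1,y)=\theta(x,y)+1,$$
and which identifies exactly the two ends of each gap. We number the gaps of the $i^{\rm th}$ hole by $(a^i_n,b^i_n)=(f^na^i_0,f^nb^i_0)$, $n\in\Z$. We set $\gamma^i_n=b^i_n-a^i_n$ and call $\ell^i_n>0$ the first coordinate of this vector. The index $i$ is dropped when one hole is under consideration.

\subsection{\sl Hyperbolicity.}\label{hyp}
We use the following standard facts about a compact hyperbolic set $\Lambda$ (cf. \cite{KH}). The bundles $E^u$ and $E^s$ are H\"older continuous. The local stable and unstable curves have bounded curvature. There are $\delta,C>0$ and $\kappa<1$ such that, for $z\in\Lambda$,
\begin{equation}\label{exp}
|f^jz-f^jz'|\le\delta\ \text{ for all }|j|\le N\quad\Longrightarrow\quad |z-z'|\le C\kappa^N .
\end{equation}
Compact invariant sets close enough to $\Lambda$ are hyperbolic too.

From now on $\A$ is hyperbolic. We check in \S\ref{gaps} that it has finitely many holes, say $k$, and that $\ell^i_n$ decays exponentially as $|n|\to\infty$. We also check that $E^u$ and $E^s$ are spanned by vectors $e^u$ and $e^s$ with first coordinate $1$, and that
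$$Df\,e^u=\exp(\varphi)\;e^u\circ f,\qquad Df\,e^s=\exp(\psi)\;e^s\circ f$$
for H\"older functions $\varphi$ and $\psi$. The {\sl Lyapunov exponent} of $\A$ is $\chi=\int\varphi\,d\mu>0$. With $\Omega=|\det(e^u,e^s)|$, the preservation of area reads
\begin{equation}\label{area}
\psi=-\varphi+\log\Omega-\log\Omega\circ f .
\end{equation}

\subsection{\sl Jumps.}\label{jumps}
For a H\"older function $g$ on $\A\subset\T\times\R$, put
$$\Delta^i_ng=g(b^i_n)-g(a^i_n),\qquad J_i(g)=\sum_{n\in\Z}\Delta^i_ng,\qquad m(g)=-\sum_{i=1}^k\sum_{n\in\Z}n\,\Delta^i_ng .$$
We only use the {\sl moment} $m(g)$ when all the $J_i(g)$ vanish, and it is then independent of the numbering of the gaps. We will see that $\sum_iJ_i(g)=0$ for every $g$, so this is always the case when $k=1$.

\stat{Definition}{If $\A$ has one hole, we set $\tau=m(\varphi)$.}

\subsection{\sl Smooth conjugacies.}\label{conj}
Let $\A$ and $\w\A$ be Aubry-Mather sets of twist maps $f$ and $\w f$. A {\sl conjugacy} is an increasing homeomorphism $H:\A\to\w\A$ which commutes with the integer translations and satisfies $H\circ f=\w f\circ H$. We number the gaps so that $H$ preserves the indices.

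A set with one hole is a circle in which every point of one orbit of the rotation has been doubled. Two such sets with the same rotation number are therefore conjugate, and $H$ is unique up to iterates of $f$ and integer translations.

\stat{Definition}{The conjugacy $H$ is of class $C^r$ if it is the restriction of a $C^r$ diffeomorphism between neighborhoods of $\A$ and $\w\A$.}

The extensions will come from Whitney's theorem (\cite{Wh}, \cite[Chapter VI]{St}), in the following two forms. Suppose that each point $z$ of a compact set is given a polynomial $P_z$, depending continuously on $z$.

\smallskip
\noindent(W1) If the $P_z$ are affine and $(P_{z'}-P_z)(z')=o(|z'-z|)$ uniformly, then they are the Taylor polynomials of a $C^1$ function.

\smallskip
\noindent(W2) Let $2<r<3$. If the $P_z$ have degree at most two and $|D^j(P_{z'}-P_z)(z)|\le C|z'-z|^{r-j}$ for $j=0,1,2$, then they are the Taylor polynomials of a $C^r$ function.

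\smallskip
An extension of $H$ whose derivative is invertible on $\A$ is a diffeomorphism near $\A$, since $H$ is injective and $\A$ is compact.

\subsection{\sl The minimal action.}\label{action}
A sequence $(x_j)_{j\in\Z}$ is {\sl minimal} if each of its finite segments minimizes $\sum h(x_j,x_{j+1})$ with fixed ends. It is then the projection of an orbit of $f$, and it has a rotation number $\rho$. Let $\M_\rho$ be the union of these orbits. We need the following facts (cf. \cite{Ba}).

The union of the $\M_\rho$ over a compact interval is compact, and the rotation number is continuous on it. A minimal sequence with rotation number $\rho$ satisfies, for all integers $j,j',l,l'$,
\begin{equation}\label{order}
j\rho+l<j'\rho+l'\quad\Longrightarrow\quad x_j+l<x_{j'}+l' .
\end{equation}
For irrational $\rho$, the set $\M_\rho$ is ordered, hence uniquely ergodic. For coprime $p$ and $q\ge1$, the minimum
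$$\Act(p,q)=\min\Big\{\sum_{j=0}^{q-1}h(x_j,x_{j+1})\ :\ x_q=x_0+p\Big\}$$
is attained by a minimal sequence with $x_{j+q}=x_j+p$.

Mather's $\beta$-function \cite{Ma} is the convex function with $\beta(p/q)=\Act(p,q)/q$. For an irrational $\rho$ with convergents $p_n/q_n$, we set
$$Q_n(\rho)=\Act(p_n,q_n)+\Act(p_{n+1},q_{n+1})-\Act(p_n+p_{n+1},\,q_n+q_{n+1}).$$

\section{The results.}

\subsection{}
In what follows, $\A$ and $\w\A$ are hyperbolic Aubry-Mather sets of $C^\infty$ twist maps $f$ and $\w f$, with the same rotation number $\omega$. No assumption is made on the irrational number $\omega$. A tilde marks the objects attached to $\w\A$.

\subsection{}\label{one}
We start with the case of one hole.

\stat{Theorem}{Suppose that $\A$ and $\w\A$ have one hole, and let $H$ be a conjugacy between them.

\noindent$(i)$ $H$ is $C^1$ if and only if $\chi=\w\chi$.

\noindent$(ii)$ $H$ is $C^r$ for some $r>1$ if and only if $\chi=\w\chi$ and $\tau=\w\tau$. In this case $H$ is $C^r$ for every $r<3$.}

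\subsection{}\label{several}
Now let $H$ be a conjugacy between two sets with $k$ holes. It is H\"older continuous (\S\ref{C1}), and so is $\Phi=\w\varphi\circ H-\varphi$. Consider the condition

\smallskip
\noindent(a)\quad $\chi=\w\chi$, and $J_i(\Phi)=0$ for $1\le i\le k$.
\smallskip

\noindent We will see that (a) provides continuous functions $\xi^u$ and $\xi^s$, unique up to constants, with
\begin{equation}\label{coh}
\w\varphi\circ H-\varphi=\xi^u\circ f-\xi^u,\qquad \w\psi\circ H-\psi=\xi^s\circ f-\xi^s,
\end{equation}
and that the limits
$$r^+_i=\lim_{n\to+\infty}\frac{\w\ell^i_n}{\ell^i_n}\exp(-\xi^s(a^i_n)),\qquad r^-_i=\lim_{n\to-\infty}\frac{\w\ell^i_n}{\ell^i_n}\exp(-\xi^u(a^i_n))$$
then exist and are positive. The two other conditions are

\smallskip
\noindent(b)\quad $r^+_1=\dots=r^+_k$ and $r^-_1=\dots=r^-_k$;

\smallskip
\noindent(c)\quad $m(\Phi)=0$.

\stat{Theorem}{The conjugacy $H$ is $C^1$ if and only if {\rm(a)} and {\rm(b)} hold. It is $C^r$ for some $r>1$ if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold, and it is then $C^r$ for every $r<3$.}

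Since $\sum_iJ_i(\Phi)=0$, conditions (a) and (b) amount to $3k-2$ real equations, and (c) adds one more.

\subsection{}\label{sharp}
Neither of the thresholds $1$ and $3$ can be improved.

\stat{Proposition}{For every irrational $\omega$ and every $\chi>0$, there are three hyperbolic Aubry-Mather sets $\A_0,\A_1,\A_2$ with one hole, rotation number $\omega$ and exponent $\chi$, with the following properties.

\noindent$(i)$ The conjugacy from $\A_0$ to $\A_1$ is $C^1$, and is not $C^r$ for any $r>1$.

\noindent$(ii)$ The conjugacy from $\A_0$ to $\A_2$ is $C^r$ for every $r<3$, and is not $C^3$.}

\subsection{}\label{beta}
We turn to the minimal action, under the hypothesis

\smallskip
\noindent(H)\quad {\sl $\M_\omega$ is a hyperbolic Aubry-Mather set with one hole.}
\smallskip

\noindent For irrational $\rho$ near $\omega$, the set $\M_\rho$ is then hyperbolic. We denote by $\chi(\rho)$ the positive exponent of its invariant measure.

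For each $N$, the fractions with denominator at most $2N$ cut the line into open intervals of length between $1/(4N^2)$ and $1/(2N)$. We choose an irrational $\rho_N$ in the interval containing $\omega$, with $|\rho_N-\omega|\ge1/(12N^2)$. This choice depends only on $\omega$.

\stat{Theorem}{Assume {\rm(H)}.

\noindent$(i)$ For every irrational $\rho$ close enough to $\omega$, with convergents $p_n/q_n$,
$$\chi(\rho)=-\lim_{n\to\infty}\frac{\log Q_n(\rho)}{q_n+q_{n+1}} .$$

\noindent$(ii)$ The invariant $\tau$ of $\M_\omega$ is given by
$$\tau=\lim_{N\to\infty}\frac{\chi(\rho_N)-\chi(\omega)}{\rho_N-\omega}.$$}

Part $(i)$ agrees with Aubry's description of the exponentially small steps of the devil's staircase \cite{Au}.

\subsection{}\label{cor}
Together with Theorem \ref{one}, this gives the following.

\stat{Corollary}{Suppose that two twist maps satisfy {\rm(H)} at $\omega$, and that their $\beta$-functions coincide near $\omega$. Then their Aubry-Mather sets $\M_\omega$ and $\w\M_\omega$ are $C^r$ conjugate for every $r<3$.}

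\section{Proofs.}

\subsection{\sl The geometry of the gaps.}\label{gaps}
The first and third parts of the next lemma are forms of the known thinness of hyperbolic Aubry-Mather sets \cite{Mac,Fat}.

\stat{Lemma}{$(i)$ There are finitely many holes, and $\ell_n=\exp(-\chi|n|+o(|n|))$ in each of them.

\noindent$(ii)$ The vectors $e^u,e^s$ and the functions $\varphi,\psi$ are well defined. As $n\to+\infty$,
\begin{equation}\label{gapasym}
\gamma_n=\ell_n\,e^s(a_n)+O(\ell_n^2),\qquad \ell_{n+1}=\ell_n\exp(\psi(a_n))\,(1+O(\ell_n)).
\end{equation}
The same holds as $n\to-\infty$ with $e^u$ and $\varphi$.

\noindent$(iii)$ If $g$ is locally H\"older on the lift of $\A$ and $z<z'$, then $g(z')-g(z)$ is the sum of the jumps $g(b)-g(a)$ over the gaps between $z$ and $z'$.

\noindent$(iv)$ If a $C^1$ function vanishes on $\A$, then so does its derivative.}

\pf The projections of the gaps to $\T$ are disjoint, so $\ell_n\to0$. By (\ref{exp}), each hole contains a gap whose ends are more than $\delta$ apart. Since $\A$ lies on a Lipschitz graph, there are finitely many such gaps, hence finitely many holes. Applying (\ref{exp}) to the times between $n/2$ and $3n/2$ shows that $\ell_n$ decays exponentially.

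For large $n>0$, the point $b_n$ lies on the local stable curve of $a_n$, so $\gamma_n$ makes an angle $O(\ell_n)$ with $E^s(a_n)$. By minimality, every point of $\A$ is a limit of points $a_n$ with $n\to+\infty$. Thus $E^s$ is everywhere a limit of chords of a Lipschitz graph, and is not vertical. Now $\gamma_{n+1}=Df(a_n)\gamma_n+O(\ell_n^2)$. This shows that $Df\,e^s$ is a positive multiple of $e^s\circ f$, and gives (\ref{gapasym}). The case $n\to-\infty$ is symmetric. Unique ergodicity and (\ref{area}) complete the proof of $(i)$ and $(ii)$.

At each $z\in\A$, both $e^s(z)$ and $e^u(z)$ are limits of vectors $\gamma_n/\ell_n$ with $a_n\to z$. This proves $(iv)$.

For $(iii)$, cut $\A$ at the gaps of index $|n|\le N$, and call the $k(2N+1)$ pieces the blocks of level $N$. Any two points of $\A$ are separated by a gap, so for some $N_0$ the blocks of level $N_0$ have diameter less than $\delta$. For $|j|\le N-N_0$, the $j^{\rm th}$ iterate of a block of level $N$ lies in a block of level $N_0$. By (\ref{exp}), the blocks of level $N$ have diameter $O(\kappa^N)$. If $g$ is $\alpha$-H\"older, the total contribution of these blocks to $g(z')-g(z)$ is $O(N\kappa^{\alpha N})$, which tends to zero. \carre

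\medskip
Going once around the annulus in $(iii)$ gives $\sum_iJ_i(g)=0$.

\subsection{\sl The cohomological equation.}\label{cohom}
For one hole, the existence of a continuous solution below is due to Fayad \cite{Fay}, and we use his device of taking partial sums of the jumps. We also need to know when the solution is H\"older.

\stat{Lemma}{Let $g$ be a H\"older function on $\A$ with $\int g\,d\mu=0$. The equation $g=\xi\circ f-\xi$ has a continuous solution if and only if $J_i(g)=0$ for all $i$. The solution is unique up to a constant, and it is H\"older if and only if $m(g)=0$.}

\pf Suppose that all the $J_i(g)$ vanish, and put
$$s^i_n=\sum_{j<n}\Delta^i_jg=-\sum_{j\ge n}\Delta^i_jg .$$
These numbers decay exponentially as $|n|\to\infty$, and summation by parts gives $\sum_{i,n}s^i_n=m(g)$.

Fix a base point in the lift of $\A$. Let $\Xi(z)$ be the sum of the $s^i_n$ over the gaps between this point and $z$, with a minus sign if $z$ is on the left. Then $\Xi(x+1,y)=\Xi(x,y)+m(g)$. The gaps between two points at a small distance $d$ have indices $|n|\ge c\log(1/d)$, so $\Xi$ is locally H\"older.

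The function $\Xi\circ f-\Xi$ has jumps $s^i_{n+1}-s^i_n=\Delta^i_ng$. By Lemma \ref{gaps}$(iii)$ it differs from $g$ by a constant. The function $\xi=\Xi-m(g)\theta$ is continuous on the annular set $\A$, and $\xi\circ f-\xi-g$ is also constant. Integration shows that this constant is zero. If $m(g)=0$, then $\xi=\Xi$ is H\"older.

Conversely, let $\xi$ be a continuous solution. It is unique up to a constant by minimality. Its jumps tend to zero and satisfy $\Delta^i_{n+1}\xi-\Delta^i_n\xi=\Delta^i_ng$. Hence $J_i(g)=0$ and $\Delta^i_n\xi=s^i_n$. If $\xi$ is H\"older, its jumps add up to zero, that is, $m(g)=0$. \carre

\subsection{\sl Proof of Theorem \ref{several}: the first derivative.}\label{C1}
A topological conjugacy $H$ between hyperbolic sets is H\"older. Indeed, two points at a small distance $d$ have close orbits for $|j|\le c\log(1/d)$. The same is true of their images by uniform continuity, and (\ref{exp}) applies.

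Assume (a). Lemma \ref{cohom} gives $\xi^u$, and by (\ref{area}) we can take
$$\xi^s=-\xi^u+\log\Omega-\log\w\Omega\circ H .$$
Both functions are H\"older if and only if (c) holds. By (\ref{gapasym}) and (\ref{coh}), consecutive terms of the sequences defining $r^\pm_i$ have ratio $1+O(\ell_n+\w\ell_n)$. So these limits exist and are positive.

\medskip
Suppose that $H$ is $C^1$. Lemma \ref{gaps}$(iv)$, applied to $\w f\circ H-H\circ f$, shows that the chain rule holds on $\A$:
$$(D\w f\circ H)\,DH=(DH\circ f)\,Df .$$
We also have $\w\gamma_n=DH(a_n)\gamma_n+o(\ell_n)$. By (\ref{gapasym}) and minimality, $DH$ sends $e^u$ and $e^s$ to positive multiples of $\w e^u$ and $\w e^s$. The logarithms of the two factors are continuous solutions of (\ref{coh}), and for these solutions $r^\pm_i=1$. This gives (b), and Lemma \ref{cohom} gives (a). If $H$ is $C^r$ with $r>1$, the solutions are H\"older, and (c) follows.

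\medskip
Conversely, assume (a) and (b). Add constants to $\xi^u$ and $\xi^s$ so that all the $r^\pm_i$ equal $1$. Define an invertible matrix $L(z)$, continuous in $z\in\A$, by
$$L\,e^u=\exp(\xi^u)\;\w e^u\circ H,\qquad L\,e^s=\exp(\xi^s)\;\w e^s\circ H .$$
From (\ref{coh}) and (\ref{gapasym}) we get
\begin{equation}\label{L}
D\w f(Hz)\,L(z)=L(fz)\,Df(z),\qquad \w\gamma^i_n=L(a^i_n)\gamma^i_n+o(\ell^i_n).
\end{equation}
For $z<z'$, Lemma \ref{gaps}$(iii)$ gives
$$H(z')-H(z)-L(z)(z'-z)=\sum\big(\w\gamma^i_n-L(z)\gamma^i_n\big),$$
the sum being over the gaps between $z$ and $z'$. As $|z'-z|\to0$, each term is $o(\ell^i_n)$ uniformly, while these $\ell^i_n$ add up to at most $|z'-z|$. By (W1), $H$ is $C^1$.

\subsection{\sl Proof of Theorem \ref{several}: higher regularity.}\label{C3}
Assume (a), (b) and (c), so that $L$ is H\"older. We construct the second derivative of $H$ formally, and then verify (W2), first across one gap.

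\medskip
\noindent{\sl The second order jets.} We look for H\"older symmetric bilinear maps $B(z)$ such that, with
$$P_z(\zeta)=H(z)+L(z)(\zeta-z)+\tfrac12B(z)(\zeta-z,\zeta-z),$$
the map $E_z=\w f\circ P_z-P_{fz}\circ f$ has zero $2$-jet at $z$. By (\ref{L}), the only condition left is
$$B(fz)(Df\,\cdot,Df\,\cdot)=D\w f(Hz)B(z)+D^2\w f(Hz)(L\,\cdot,L\,\cdot)-L(fz)D^2f(z).$$
In the frames $(e^u,e^s)$ and $(\w e^u,\w e^s)$, each component $t$ of $B$ has to solve an equation $t\circ f=\exp(g_1)\,t+g_2$. Here $g_1$ and $g_2$ are H\"older, and the mean of $g_1$ is $\pm\chi$ or $\pm3\chi$.

As this mean is not zero, unique ergodicity lets us solve the equation by iterating it forward or backward. In the resulting series, the terms decay exponentially and their H\"older constants grow at most exponentially. The sum is therefore H\"older. This is the usual removal of non-resonant terms in a non-stationary normal form (cf. \cite{GK}).

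\medskip
\noindent{\sl A scalar recurrence.} Say that a sequence $(t_n)_{n\ge0}$ has {\sl order} $\nu$ if $|t_n|\le\exp(-\nu\chi n+o(n))$. Suppose that
$$t_{n+1}=\lambda_nt_n+\epsilon_n,\qquad \Pi_n:=\lambda_0\cdots\lambda_{n-1}=\exp(-w\chi n+o(n)),$$
and that $\epsilon_n$ has order $\nu$. Then
\begin{equation}\label{scalar}
t_n\text{ has order }\nu\ \text{ if }\ w\ge\nu,\ \text{ or if }\ t_n=o(\Pi_n).
\end{equation}
For $w\ge\nu$, write $t_n=\Pi_n\big(t_0+\sum_{j<n}\epsilon_j/\Pi_{j+1}\big)$. For $w<\nu$ and $t_n=o(\Pi_n)$, write $t_n=-\Pi_n\sum_{j\ge n}\epsilon_j/\Pi_{j+1}$.

\stat{Proposition}{For every $\e>0$ there is $C$ such that, for every gap $(a,b)$, of length $\ell$, and for $j=0,1,2$,
$$|D^j(P_b-P_a)(a)|\le C\ell^{\,3-j-\e}.$$}

\pf Fix a hole, and put $R_n=P_{b_n}-P_{a_n}$ and $R^j_n=D^jR_n(a_n)$. By Lemma \ref{gaps}$(i)$, we have to show that $R^j_n$ has order $3-j$ as $n\to+\infty$, and likewise as $n\to-\infty$. The two cases are symmetric, and we treat the first. From (\ref{L}) and the continuity of $L$ and $B$,
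\begin{equation}\label{apriori}
R^0_n=o(\ell_n),\qquad R^1_n\to0,\qquad R^2_n\to0 .
\end{equation}
We have the identity
$$E_{b_n}-E_{a_n}=M_nR_n-R_{n+1}\circ f,\qquad M_n=\int_0^1D\w f\circ(P_{a_n}+tR_n)\,dt .$$
The maps $E_z$ have zero $2$-jet at $z$ and uniformly bounded third derivatives near $z$. So the $j^{\rm th}$ derivative of the left side at $a_n$ is $O(\ell_n^{3-j})$.

Put $F_n=Df(a_n)$ and $\w F_n=D\w f(Ha_n)$. The $M_n$ are uniformly $C^2$ near $a_n$, and $M_n(a_n)=\w F_n+O(|R^0_n|)$. Differentiating the identity at $a_n$, we obtain
\begin{align*}
R^0_{n+1}&=\w F_nR^0_n+O\big(|R^0_n|^2+\ell_n^3\big),\\
R^1_{n+1}F_n&=\w F_nR^1_n+O\big(|R^0_n|+\ell_n^2\big),\\
R^2_{n+1}(F_n\,\cdot,F_n\,\cdot)&=\w F_nR^2_n+O\big(|R^0_n|+|R^1_n|+|R^1_{n+1}|+\ell_n\big).
\end{align*}
In the invariant frames the linear parts are diagonal, so each component satisfies a scalar recurrence as above. The exponent $w$ is $\pm1$ for $R^0$, is $0$ or $\pm2$ for $R^1$, and is $\pm1$ or $\pm3$ for $R^2$.

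We claim that $t_n=o(\Pi_n)$ for every component of $R^j$ with $w<3-j$. If $w<0$, this holds because $t_n$ is bounded. If $w=0$, then $\Pi_n$ is bounded away from zero by (\ref{coh}), and $t_n\to0$. The remaining case is the stable component of $R^0$. There $\Pi_n$ is comparable to $\w\ell_n$ by (\ref{gapasym}), hence to $\ell_n$, and (\ref{apriori}) applies.

We can now apply (\ref{scalar}) four times. By (\ref{apriori}), the error in the first line has order $2$, so $R^0_n$ has order $2$. The same error then has order $3$, and so does $R^0_n$. Next, the error in the second line has order $2$, and so does $R^1_n$. Finally, the error in the third line has order $1$, and so does $R^2_n$. \carre

\medskip
\noindent{\sl Summation over the gaps.} Let $z<z'$ be points of $\A$ at distance $d\le1$, and let $\e<1/2$. The coefficients of $P_z$ are H\"older functions of $z$. By Lemma \ref{gaps}$(iii)$,
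$$P_{z'}-P_z=\sum(P_b-P_a),$$
the sum being over the gaps between $z$ and $z'$. For such a gap, $\ell\le d$ and $|a-z|\le Cd$. Expanding $P_b-P_a$ at $a$ and using the proposition, we get
$$|D^j(P_b-P_a)(z)|\le C\sum_{l=j}^2\ell^{\,3-l-\e}d^{\,l-j}\le C'\ell^{\,\e}\,d^{\,3-j-2\e}.$$
The same bound holds at $z'$. The sum of $\ell^\e$ over all the gaps of the annular set is finite. Hence (W2) holds with $r=3-2\e$, and Theorem \ref{several} is proved. \carre

\subsection{\sl Proof of Theorem \ref{one}.}
For $k=1$ we have $J_1(\Phi)=0$, so (a) reduces to $\chi=\w\chi$. Condition (b) is empty. Since $H$ matches the gaps, $m(\Phi)=\w\tau-\tau$. \carre

\subsection{\sl Proof of Proposition \ref{sharp}.}\label{examples}
Let $\lambda=\exp\chi$. Consider the sequences $c_j=\lfloor\theta+j\omega\rfloor$ and $c_j=\lceil\theta+j\omega\rceil-1$, for $\theta\in\R$. Following \cite{Pe,Au}, put
$$x_j=\frac{\lambda-1}{\lambda+1}\sum_{l\in\Z}\lambda^{-|l|}c_{j+l}.$$
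Then $|x_j-c_j|\le1/(\lambda+1)<1/2$ and
$$x_{j+1}-2x_j+x_{j-1}=(\lambda+\lambda^{-1}-2)(x_j-c_j).$$
Choose a smooth periodic function $V$ equal to $(\lambda+\lambda^{-1}-2)x^2/2$ near $\{|x|\le1/(\lambda+1)\}$. Let $f_0$ be the twist map generated by $(x'-x)^2/2+V(x)$. The points $(x_0,x_0-x_{-1})$ form a hyperbolic Aubry-Mather set $\A_0$ of $f_0$ with one hole. On it $\varphi=\log\lambda$, so its invariants are $\chi$ and $\tau=0$.

The functions
$$u=\sum_{j\ge1}\lambda^{-j}(c_j-c_0),\qquad v=\sum_{j\ge1}\lambda^{-j}(c_{-j}-c_0)$$
extend to linear coordinates on the strip $|x|<1/2$. The function $\sigma=c_1-c_0$ extends to a locally constant function near $\A_0$, where
$$f_0(u,v)=\Big(\lambda u-\frac{\lambda\sigma}{\lambda-1},\ \frac v\lambda-\frac{\sigma}{\lambda-1}\Big).$$
Number the gaps so that the sequences at the two ends of the gap $0$ differ only in $c_0$. Then
\begin{equation}\label{uv}
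\Delta_nu=\lambda^n\ \ (n<0),\qquad \Delta_0u=\frac{-1}{\lambda-1},\qquad \Delta_nu=0,\ \ \Delta_nv=\lambda^{-n}\ \ (n>0).
\end{equation}
The only jumps of $\sigma$ are $\Delta_{-1}\sigma=1$ and $\Delta_0\sigma=-1$, so $m(\sigma)=1$.

Let $G$ be the time $\e$ map of a compactly supported Hamiltonian, with $\e\ne0$ small. Then $f_0\circ G$ is a twist map, and $\A_0$ continues to a hyperbolic set $H(\A_0)$, where $H$ is H\"older and close to the identity. This set is again an Aubry-Mather set with one hole. Indeed, $H(a_n)<H(b_n)$ for $|n|\le n_0$ by continuity. If $n_0$ is large, the inequality propagates to all $n$, because the local stable and unstable curves are graphs on which the map preserves the order. By Lemma \ref{gaps}$(iii)$, $H$ is increasing.

\medskip
For $(i)$, choose the Hamiltonian so that, near $\A_0$,
$$G(u,v)=\big(u\exp(\e(\sigma-\omega)),\ v\exp(-\e(\sigma-\omega))\big).$$
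On $\A_1=H(\A_0)$ we have $\varphi=\log\lambda+\e(\sigma-\omega)$. The exponent is still $\chi$, while $\tau=\e$. Theorem \ref{one} gives $(i)$.

\medskip
For $(ii)$, take $G(u,v)=(u,v+\e u^2/2)$ near $\A_0$. The form $du$ is still multiplied by $\lambda$. So on $\A_2=H(\A_0)$, the function $\varphi-\log\lambda$ is the coboundary of a H\"older function. The invariants are again $\chi$ and $0$, and $H$ is $C^r$ for all $r<3$. Explicitly, $H(u,v)=(u,v+\e W)$, where $W$ is the continuous function on $\A_0$ such that
\begin{equation}\label{W}
W\circ f_0=\lambda^{-1}(W+u^2/2).
\end{equation}

Suppose that $W$ has a $C^3$ extension, and put $U=\partial_uW$. By (\ref{uv}) and (\ref{W}), the ratio $\Delta_nW/\Delta_nv$ is constant for $n>0$. Hence $\partial_vW$ is constant on $\A_0$. By Lemma \ref{gaps}$(iv)$, used twice, the first and second derivatives of $\partial_vW$ vanish on $\A_0$. In particular $\partial_vU=\partial_v^2U=0$ there, and Taylor's formula gives
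$$\Delta_nU=o(\lambda^{-2n})\qquad(n\to+\infty).$$
On the other hand, Lemma \ref{gaps}$(iv)$ allows us to differentiate (\ref{W}) on $\A_0$, which gives $U\circ f_0=\lambda^{-2}(U+u)$. Since $U$ is bounded, we get for $n>0$
$$\lambda^{2n}\Delta_nU=\sum_{j<n}\lambda^{2j}\Delta_ju=\frac1{\lambda^3-1}-\frac1{\lambda-1}\ne0 .$$
This contradiction proves $(ii)$. \carre

\subsection{\sl Coding the minimal orbits.}\label{coding}
We now assume (H), and write $\A=\M_\omega$. Fix a number $t$ inside the projection of the gap $0$. The {\sl code} of a point $z$ of the plane, with orbit $(x_j,y_j)$, is the sequence $c_j(z)=\lfloor x_j-t\rfloor$.

Let $I$ be a compact interval with $\omega$ in its interior, and let $\Lambda$ be the union of the $\M_\rho$ for $\rho\in I$. This compact set shrinks to $\A$ as $I$ shrinks to $\omega$. We take $I$ so small that $\Lambda$ is hyperbolic and avoids the lines $x\in t+\Z$, and that $\varphi$ is defined on $\Lambda$ by the formula of \S\ref{hyp}. We decrease $\delta$ so that (\ref{exp}) holds on $\Lambda$, and so that points of $\Lambda$ at distance at most $\delta$ have the same $c_0$.

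\stat{Lemma}{If $I$ is small enough, the following holds for $z,z'\in\Lambda$.

\noindent$(i)$ If the codes of $z$ and $z'$ agree for $|j|\le N$, then $|z-z'|\le C\kappa^N$.

\noindent$(ii)$ Let $\rho\in I$ be irrational and let $\e>0$. There are a constant $C$ and a neighborhood of $\M_\rho$ such that, whenever the orbits of $z$ and $z'$ lie in this neighborhood,
\begin{align*}
\text{the codes agree for }|j|\le N&\ \Longrightarrow\ |z-z'|\le C\exp(-(\chi(\rho)-\e)N),\\
|z-z'|\le C^{-1}\exp(-(\chi(\rho)+\e)N)&\ \Longrightarrow\ \text{the codes agree for }|j|\le N .
\end{align*}}

\pf Two distinct points of $\A$ are separated by a gap, and some iterate of this gap contains a point of $t+\Z$ in its projection. So their codes differ. By compactness, for small $I$ and some $N_0$, two points of $\Lambda$ whose codes agree for $|j|\le N_0$ are at distance at most $\delta$. With (\ref{exp}), this proves $(i)$.

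Since $\M_\rho$ is uniquely ergodic, we can find a large $n_0$ such that, on $\M_\rho$, the expansion factors of $Df^{n_0}$ on $E^u$ and of $Df^{-n_0}$ on $E^s$ lie between the two numbers $\exp((\chi(\rho)\pm\e/2)n_0)$. Measure vectors by the larger of their unstable and stable components. Take two orbits near $\M_\rho$ and follow their difference, as long as it is smaller than some $\delta'\le\delta$.

If $\delta'$ is small, $f^{\pm n_0}$ multiplies the size of the difference by at most $\exp((\chi(\rho)+\e)n_0)$. This gives the second implication. If the unstable component is the larger one, it remains so under $f^{n_0}$, and it grows by a factor at least $\exp((\chi(\rho)-\e)n_0)$. The same holds for the stable component under $f^{-n_0}$. This gives the first implication, since by $(i)$ the two orbits are $\delta'$-close at all times $|j|\le N$ except a bounded number at each end. \carre

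\subsection{\sl Proof of Theorem \ref{beta}$(i)$.}
Let $\rho$ be an irrational number in the interior of $I$, and fix $\e>0$. Call $p'/q'<p''/q''$ its convergents of ranks $n$ and $n+1$, in increasing order. Put $p=p'+p''$ and $q=q'+q''$. Let $X$, $Y$ and $Z$ be periodic minimal sequences realizing $\Act(p',q')$, $\Act(p'',q'')$ and $\Act(p,q)$. For large $n$ we have $q',q''\ge2$, and the three orbits lie in the neighborhood given by Lemma \ref{coding}$(ii)$. Both bounds on $Q_n$ come from exchanging two bonds, as in Aubry's crossing lemma.

\medskip
\noindent{\sl Upper bound.} Put $Z'_j=Z_{j+q'}-p'$. By (\ref{order}) and periodicity, $Z_j+l$ is a strictly increasing function of $jp/q+l\in\frac1q\Z$. Passing from $Z_j$ to $Z'_j$ increases this parameter by $q'p/q-p'=1/q$. So the codes of $Z$ and $Z'$ differ for only one residue $j$ modulo $q$. We can therefore choose $l$ such that they agree for $|j-l|\le q/2-1$.

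Split one period of $Z$ into the two words
$$(Z_{l+1},\dots,Z_{l+q'})\quad\text{and}\quad(Z_{l+q'+1},\dots,Z_{l+q}),$$
and extend them to periodic sequences of types $(p',q')$ and $(p'',q'')$. Comparing their actions with $\Act(p',q')$ and $\Act(p'',q'')$ gives
\begin{align*}
Q_n&\le h(Z'_l,Z_{l+1})+h(Z_l,Z'_{l+1})-h(Z_l,Z_{l+1})-h(Z'_l,Z'_{l+1})\\
&\le C\,|Z'_l-Z_l|\,|Z'_{l+1}-Z_{l+1}|\ \le\ C'\exp(-(\chi(\rho)-\e)q),
\end{align*}
where the last step is Lemma \ref{coding}$(ii)$.

\medskip
\noindent{\sl Lower bound.} As $Y$ has the larger rotation number, there is an $l$ with
$$d_0=X_l-Y_l\ge0,\qquad d_1=Y_{l+1}-X_{l+1}>0 .$$
These two numbers are bounded independently of $n$. Extend the word
$$(X_{l+1},\dots,X_{l+q'},\ Y_{l+1}+p',\dots,Y_{l+q''}+p')$$
to a periodic sequence of type $(p,q)$. Its action is
$$\Act(p',q')+\Act(p'',q'')+\int_{Y_l}^{X_l}\!\!\int_{X_{l+1}}^{Y_{l+1}}\partial_1\partial_2h\ \le\ \Act(p',q')+\Act(p'',q'').$$
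Since $X$ and $Y$ are stationary, the partial derivatives of this action with respect to the entries $X_{l+q'}$ and $Y_{l+1}+p'$ are
$$\partial_1h(X_l,Y_{l+1})-\partial_1h(X_l,X_{l+1})\quad\text{and}\quad\partial_2h(X_l,Y_{l+1})-\partial_2h(Y_l,Y_{l+1}).$$
Their absolute values are at least $\eta d_1$ and $\eta d_0$. Moving one of these two entries lowers the action by at least $c\max(d_0,d_1)^2$, with $c>0$ independent of $n$. Hence
$$Q_n\ge c\max(d_0,d_1)^2 .$$

It remains to bound $\max(d_0,d_1)$ from below. The increments $c_{j+1}-c_j$ of the codes of $X$ and $Y$ have periods $q'$ and $q''$, and different means. By the theorem of Fine and Wilf \cite{FW}, two sequences with these periods which agree at $q'+q''-1$ consecutive places are equal. So the codes of $X$ and $Y$ cannot agree for all $|j-l|\le\lceil q/2\rceil$. The distance between the two orbits at time $l$ is at most $C\max(d_0,d_1)$. Lemma \ref{coding}$(ii)$ now gives
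$$Q_n\ge c'\exp(-(\chi(\rho)+\e)q).$$
As $\e$ is arbitrary, $(i)$ is proved. \carre

\subsection{\sl Proof of Theorem \ref{beta}$(ii)$.}
The function $\sigma=c_1-c_0$ is locally constant on $\Lambda$, and its mean on $\M_\rho$ is $\rho$. On $\A$ its only jumps are $\Delta_{-1}\sigma=1$ and $\Delta_0\sigma=-1$, so $m(\sigma)=1$. By Lemma \ref{cohom}, there is a H\"older function $\xi$ on $\A$ with
$$\varphi=\chi(\omega)+\tau(\sigma-\omega)+\xi\circ f-\xi .$$
Extend $\xi$ to a H\"older function on $\Lambda$. The difference of the two sides is then $\alpha$-H\"older on $\Lambda$ for some $\alpha>0$, and vanishes on $\A$. Integrating it over $\M_\rho$, we get
\begin{equation}\label{slope}
|\chi(\rho)-\chi(\omega)-\tau(\rho-\omega)|\le C\max_{z\in\M_\rho}{\rm dist}(z,\A)^\alpha .
\end{equation}

Let $(c_j)$ be the code of a point $z\in\M_{\rho_N}$. By (\ref{order}), for $j\ne j'$ the integer $c_j-c_{j'}$ is one of the two integers adjacent to $(j-j')\rho_N$. No fraction with denominator at most $2N$ separates $\rho_N$ from $\omega$. Hence
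$$|c_j-c_{j'}-(j-j')\omega|<1\qquad\text{for }|j|,|j'|\le N .$$
The open intervals $(c_j-j\omega,\ c_j-j\omega+1)$, $|j|\le N$, thus meet pairwise, and so have a common point $\theta_0$.

Normalize the semi-conjugacy $\theta$ so that it sends the gap $0$ to $0$. A point of $\A$ with $\theta=\theta_0$ has code $\lfloor\theta_0+j\omega\rfloor=c_j$ for $|j|\le N$. By Lemma \ref{coding}$(i)$, ${\rm dist}(z,\A)\le C\kappa^N$. Dividing (\ref{slope}) by $|\rho_N-\omega|\ge1/(12N^2)$, we obtain $(ii)$. \carre

\subsection{\sl Proof of Corollary \ref{cor}.}
For irrational $\rho$ near $\omega$ and large $n$, the numbers $Q_n(\rho)$ are the same for the two maps. Theorem \ref{beta}$(i)$ gives $\chi(\rho)=\w\chi(\rho)$ for these $\rho$, including $\rho=\omega$. Theorem \ref{beta}$(ii)$ then gives $\tau=\w\tau$, and we conclude by Theorem \ref{one}. \carre

\end{document}
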